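\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CAN}{\operatorname{CAN}}

\title{The exponential rate of maximum shattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(k,d)$ be the largest proportion of the $d$-element subsets of a large ground set that can be shattered by a family of $k$ sets. Alon, Sivashankar, and Zhu showed that $1-c(k,d)$ decays like $\beta_d^{-k/2^d}$ for a constant $\beta_d$ between $e$ and $16$, where the lower bound comes from a uniformly random family. We prove that $\beta_d\to e$. This follows from an inequality valid for all $k$: as $d$ grows, every family on a large ground set misses at least an $e^{-(1+o(1))k/2^d}$ proportion of the possible traces on $d$-sets, as a random family does. We also show that $1-c(k,d)\le 5e^{-k/2^{d+1}}$, and that this is optimal up to a constant factor among linear-algebraic constructions until the random family takes over. As an application, a binary covering array of large strength $d$ with $n$ columns needs $(1-o(1))2^d\ln(n-d)$ rows, which improves the bound of Kleitman and Spencer.
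\end{abstract}

\maketitle

\section{Introduction}

The \emph{traces} of a family $\FF\subseteq 2^{[n]}$ on a set $A\subseteq[n]$ are the sets $F\cap A$ with $F\in\FF$, and $\FF$ \emph{shatters} $A$ when all $2^{|A|}$ subsets of $A$ are traces. One set of size $d$ can be shattered with $2^d$ sets, whereas the number needed to shatter all $d$-subsets of $[n]$ grows with $n$. Between these extremes lies the problem of Das and M\'esz\'aros \cite{DM} and of Alon, Sivashankar, and Zhu \cite{ASZ}: determine $f(n,k,d)$, the largest number of $d$-subsets of $[n]$ shattered by a family of at most $k$ sets. Throughout, we write
\[
c(k,d)=\lim_{n\to\infty}f(n,k,d)\Big/\binom nd
\qquad\text{and}\qquad b=k/2^d .
\]

The value of $c(k,d)$ is known when $k=2^d$ \cite{DM} and when $d=2$ \cite{ASZ}, the latter through a theorem of Kleitman and Spencer \cite{KS}. For large $k$, it is shown in \cite[Section 5.2]{ASZ} that there are constants $\beta_d$ with
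\[
1-c(k,d)=\beta_d^{-(1+o(1))b}\quad\text{as }k\to\infty,
\qquad 16=\beta_2\ge\beta_3\ge\cdots\ge e .
\]
The bound $e$ comes from a uniformly random family, and the best construction in \cite{ASZ} exceeds it by only $O(d2^{-d})$. The bound $16$ comes from reducing to pairs. We know of no later improvement to either bound. Our main result is that the random family has the correct rate.

\begin{thm}\label{t:rate}
For $d\ge2$, let $\eps_d=\dfrac{2\lceil\log_2d\rceil+1}{d-\lceil\log_2d\rceil}$. For every $k\ge2^d$,
\[
e^{-(1+\eps_d)b}\le 1-c(k,d)\le 2^de^{-b}.
\]
In particular, $\beta_d=e+O\big(\frac{\log d}{d}\big)$, and $1-c(k,d)=e^{-(1+o(1))b}$ whenever $d$ and $b/d$ tend to infinity.
\end{thm}

The factor $2^d$ in Theorem \ref{t:rate} disappears if we count traces rather than shattered sets. There are $2^d\binom nd$ pairs $(A,A')$ with $|A|=d$ and $A'\subseteq A$. Say that $\FF$ \emph{misses} such a pair if $A'$ is not a trace of $\FF$ on $A$. On average, $k$ random sets miss a proportion $(1-2^{-d})^k\le e^{-b}$ of the pairs. This exponent cannot be improved, even when $k$ is small and $n$ is barely larger than $d$.

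\begin{thm}\label{t:traces}
Fix $\delta>0$. Suppose that $d$ and $n-d$ tend to infinity and that $k\le(1-\delta)2^d\ln(n-d)$. Then every family of at most $k$ subsets of $[n]$ misses a proportion at least $(1-o(1))e^{-(1+o(1))b}$ of the pairs $(A,A')$.
\end{thm}

When $b$ is small compared to $d$, a random family shatters almost no $d$-sets, and the good constructions come from linear algebra. This regime is described in \cite{ASZ} by the function $\gamma_\infty(b)=\lim_{d\to\infty}c(\lfloor b2^d\rfloor,d)$. It satisfies $1-\gamma_\infty(b)=\beta_\infty^{-(1+o(1))b}$ for a constant $\beta_\infty$, which was known to lie between roughly $1.539$ and $16$. We give a better construction, and show that it is essentially the best of its kind. The precise definition of a linear family is in Section \ref{sec:linear}.

\begin{thm}\label{t:linear}
Let $d\ge1$ and $k\ge2^d$.
\begin{enumerate}
\item[(a)] Some linear family with at most $k$ rows fails to shatter with probability at most $5e^{-b/2}$. Hence $1-c(k,d)\le5e^{-b/2}$.
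\item[(b)] If $b\le2d\ln2$, then every linear family with at most $k$ rows fails to shatter with probability at least $\frac13e^{-b/2}$.
\end{enumerate}
\end{thm}

The value $b=2d\ln 2$ is where $e^{-b/2}$ meets the bound $2^de^{-b}$ for the random family. Theorems \ref{t:rate} and \ref{t:linear} together give
\[
e^{-b}\le1-\gamma_\infty(b)\le5e^{-b/2}\quad\text{for all }b\ge1,
\qquad\text{so}\qquad \sqrt e\le\beta_\infty\le e .
\]
We do not determine $\beta_\infty$, although we expect that it is $\sqrt e$.

Finally, let $\CAN(d,n)$ be the size of the smallest family that shatters all $d$-subsets of $[n]$, or equivalently, the least number of rows in a binary covering array of strength $d$ with $n$ columns. The standard lower bound, which goes back to \cite{KS}, is $(\frac14-o(1))2^d\log_2(n-d)$. We replace $\frac14$ by $\ln2\approx0.69$.

\begin{thm}\label{t:cover}
If $d$ and $n-d$ tend to infinity, then $\CAN(d,n)\ge(1-o(1))2^d\ln(n-d)$.
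\end{thm}

The lower bound in Theorem \ref{t:rate} is proved by comparing an arbitrary family with the random one, a column at a time. The comparison rests on the principle behind dependent random choice \cite{FS}: the subsets of a common neighborhood of many random vertices tend to have large common neighborhoods themselves. We use this principle in the form of a single application of H\"older's inequality. Applied over the last $\log_2 d$ columns, it loses only a factor $1+o(1)$ in the exponent.

\subsection*{Outline}
Section \ref{sec:frame} restates the problem in terms of intersections of independent random sets. Section \ref{sec:linear} treats linear families, for which the comparison is exact, and proves Theorem \ref{t:linear}. Section \ref{sec:general} treats general families and proves Theorems \ref{t:rate} and \ref{t:traces}. Section \ref{sec:final} contains the application to covering arrays and some further remarks.

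\section{Missing Patterns and Random Intersections}\label{sec:frame}

\subsection{Matrices with independent columns}
View a family of $k$ subsets of $[n]$ as a binary matrix with one row for each set and one column for each element of $[n]$. A \emph{pattern} is a vector in $\{0,1\}^d$. It is \emph{missing} from a $k\times d$ matrix if it is not one of the rows, and the matrix is \emph{shattered} if no pattern is missing.

For a probability distribution $\mu$ on $\{0,1\}^k$, let $M(\mu,d)$ be the $k\times d$ matrix whose columns are independent samples from $\mu$. The description of $c(k,d)$ as a hypergraph Lagrangian can be stated as follows.

\begin{lem}[{\cite[Section 2.1]{ASZ}}]\label{l:lag}
For $d\ge1$ and $k\ge2^d$, the number $c(k,d)$ is the maximum over $\mu$ of the probability that $M(\mu,d)$ is shattered.
\end{lem}

\begin{defn}
Let $m(\mu,d)$ be the probability that a uniformly random pattern, chosen independently of $M(\mu,d)$, is missing from $M(\mu,d)$.
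\end{defn}

The expected number of missing patterns is $2^dm(\mu,d)$, and there are at most $2^d$ of them. Therefore
\begin{equation}\label{e:sandwich}
m(\mu,d)\le\PP[M(\mu,d)\text{ is not shattered}]\le2^dm(\mu,d).
\end{equation}

Let $Y$ be a sample from $\mu$, let $a$ be an independent uniform bit, and set
\[
X=\{x\in[k]:Y_x=a\}.
\]
Changing $a$ replaces $X$ by its complement, so $X$ and $[k]\setminus X$ have the same distribution. Thus, for every $T\subseteq[k]$, we may define
\begin{equation}\label{e:p}
p(T)=\PP[T\subseteq X]=\PP[T\cap X=\emptyset].
\end{equation}
In particular, $p(\{x\})=\frac12$ for each row $x$.

Let $X_1,X_2,\ldots$ be independent copies of $X$, and put $B_0=[k]$ and $B_j=X_1\cap\cdots\cap X_j$. Then $B_d$ is distributed as the set of rows of $M(\mu,d)$ that equal a uniformly random pattern. Hence $m(\mu,d)=\PP[B_d=\emptyset]$.

\subsection{Adding one column}
We follow the size of $B_j$ through its generating function. With the convention $0^0=1$, let
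\[
\Phi_j(s)=\E\,(1-s)^{|B_j|}\qquad(0\le s\le1),
\]
so that $m(\mu,d)=\Phi_d(1)$. If $\mu$ is uniform on $\{0,1\}^k$, then $\Phi_j(s)=(1-s2^{-j})^k$, and so $\Phi_j(s)=\Phi_{j-1}(s/2)$. For general $\mu$, the two sides of this identity have expansions with the same nonnegative coefficients.

\begin{lem}\label{l:expand}
Let $j\ge1$ and $0\le s\le1$. There are numbers $w(T)$, for $T\subseteq[k]$, such that $0\le w(T)\le s^{|T|}p(T)^{j-1}$ and
\[
\Phi_j(s)=\sum_Tw(T)\,p(T),
\qquad
\Phi_{j-1}(s/2)=\sum_Tw(T)\,2^{-|T|}.
\]
\end{lem}

\begin{proof}
Write $B=B_{j-1}$ and define
\[
w(T)=s^{|T|}\,\E\big[\mathbf 1_{T\subseteq B}\,(1-s)^{|B\setminus T|}\big].
\]
The bounds on $w(T)$ hold because $\PP[T\subseteq B]=p(T)^{j-1}$. Next,
\[
(1-s)^{|B\cap X_j|}
=\prod_{x\in B}\big(1-s+s\mathbf 1_{x\notin X_j}\big)
=\sum_{T\subseteq B}s^{|T|}(1-s)^{|B\setminus T|}\,\mathbf 1_{T\cap X_j=\emptyset}.
\]
Since $X_j$ is independent of $B$, taking expectations and using \eqref{e:p} gives the first identity. The second follows by taking expectations in
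\[
(1-s/2)^{|B|}=\sum_{T\subseteq B}(s/2)^{|T|}(1-s)^{|B\setminus T|}.\qedhere
\]
\end{proof}

For small $s$, the mean of $|B_j|$ already gives a good lower bound.

\begin{lem}\label{l:jensen}
For $j\ge0$ and $0\le s\le\frac12$, we have $\Phi_j(s)\ge\exp\big(-(s+s^2)k2^{-j}\big)$.
\end{lem}

\begin{proof}
As $\E|B_j|=k2^{-j}$, Jensen's inequality gives $\Phi_j(s)\ge(1-s)^{k2^{-j}}$. Now use $1-s\ge e^{-s-s^2}$, which holds for $0\le s\le\frac12$.
\end{proof}

\section{Linear Families}\label{sec:linear}

Let $V$ be a finite-dimensional vector space over $\F_2$ and let $S\subseteq V$. The \emph{linear family} of $S$ has its rows indexed by $S$, and its column distribution is the restriction to $S$ of a uniformly random linear functional on $V$. Its $d$ independent columns form a uniformly random linear map $\varphi\colon V\to\F_2^d$, so it fails to shatter with probability
\[
q(S,d)=\PP[\varphi(S)\ne\F_2^d].
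\]
Adding rows preserves shattering, so Lemma \ref{l:lag} gives $1-c(k,d)\le q(S,d)$ whenever $|S|\le k$.

These are the families of \cite[Section 5.1]{ASZ}, except that we keep the zero functional. For $|S|\ge 2^d$ this changes probabilities by $O(d2^{-d})$. Taking $S=V=\F_2^d$ gives the construction of \cite{DM}, and taking $S$ to be a basis gives the uniformly random family.

\subsection{The construction}
We interpolate between the two examples just mentioned.

\begin{proof}[Proof of Theorem \ref{t:linear}(a)]
If $2^d\le e^{b/2}$, let $S$ be a basis of $\F_2^k$. Then
\[
q(S,d)\le2^d(1-2^{-d})^k\le2^de^{-b}\le e^{-b/2}.
\]

Otherwise, let $R$ be the integer with $2^R\le e^{b/2}<2^{R+1}$, so that $0\le R<d$, and put $L=\lfloor b2^R\rfloor$. Let $V=\F_2^L\oplus W$ with $\dim W=d-R$, and let
\[
S=\bigcup_{i=1}^L(u_i+W),
\]
where $u_1,\ldots,u_L$ is a basis of $\F_2^L$. Then $|S|=L2^{d-R}\le k$.

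Each nonzero vector of $W$ is sent to zero with probability $2^{-d}$. So $\varphi$ fails to be injective on $W$ with probability less than $2^{-R}\le2e^{-b/2}$. Now condition on an injective restriction $\varphi|_W$. The subspace $\varphi(W)$ has $2^R$ cosets, and $\varphi(S)$ is the union of $L$ of them, chosen independently and uniformly. Some coset is omitted with probability at most
\[
2^R(1-2^{-R})^L\le2^Re^{-L/2^R}\le e^{b/2}e^{1-b}.
\]
Altogether, $q(S,d)\le(2+e)e^{-b/2}<5e^{-b/2}$.
\end{proof}

\subsection{The matching lower bound}
For linear families, Lemma \ref{l:expand} can be used term by term.

\begin{lem}\label{l:linmiss}
If $\mu$ is the column distribution of the linear family of $S$, then $m(\mu,d)\ge(1-2^{-d})^{|S|}$ for every $d\ge1$.
\end{lem}

\begin{proof}
Here $X=\{x\in S:\ell(x)=a\}$, where $(\ell,a)$ is uniform in $V^*\oplus\F_2$. The event $T\subseteq X$ is a system of $|T|$ homogeneous linear equations in $(\ell,a)$, so $p(T)\ge2^{-|T|}$. By Lemma \ref{l:expand}, $\Phi_j(s)\ge\Phi_{j-1}(s/2)$ for all $j$ and $s$. Iterating, we get $\Phi_d(1)\ge\Phi_0(2^{-d})=(1-2^{-d})^{|S|}$.
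\end{proof}

The factor $\frac12$ in the exponent of Theorem \ref{t:linear} comes from applying this lemma with one column more than we need.

\begin{prop}\label{p:linfail}
For every $S$ and every $d\ge1$, we have $q(S,d)\ge(1-2^{-d-1})^{|S|}-2^{-d-1}$.
\end{prop}

\begin{proof}
Let $\psi\colon V\to\F_2^{d+1}$ be a uniformly random linear map, and let $Z=\F_2^{d+1}\setminus\psi(S)$. By Lemma \ref{l:linmiss},
\[
\E|Z|\ge2^{d+1}(1-2^{-d-1})^{|S|}.
\]
For each nonzero $y\in\F_2^{d+1}$, fix a linear surjection $\pi_y\colon\F_2^{d+1}\to\F_2^d$ with kernel $\{0,y\}$. Choose a nonzero $y$ uniformly and independently of $\psi$. Then $\pi_y\circ\psi$ is a uniformly random linear map, and it is not surjective on $S$ exactly when $Z$ contains a pair $\{z,z+y\}$.

If $Z$ is nonempty, then fixing any $z\in Z$ exhibits $|Z|-1$ values of $y$ for which this happens. So, given $\psi$, the probability of failure is at least $(|Z|-1)/2^{d+1}$. This bound is trivially true when $Z$ is empty as well. Taking expectations completes the proof.
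\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}(b)]
Suppose that $|S|\le k$ and $b\le2d\ln2$. Then $2^{-d-1}\le\frac12e^{-b/2}$ and $b2^{-d-2}\le\frac14\ln2$. Using $1-s\ge e^{-s-s^2}$ with $s=2^{-d-1}$, Proposition \ref{p:linfail} gives
\[
q(S,d)\ge e^{-b/2-b2^{-d-2}}-2^{-d-1}\ge\big(2^{-1/4}-\tfrac12\big)e^{-b/2}\ge\tfrac13e^{-b/2}.\qedhere
\]
\end{proof}

\section{General Families}\label{sec:general}

In this section $\mu$ is an arbitrary distribution on $\{0,1\}^k$. The inequality $p(T)\ge2^{-|T|}$ can now fail badly. For instance, if every column has equally many zeros and ones, then $p(T)=0$ whenever $|T|>k/2$. The conclusion of Lemma \ref{l:linmiss} can fail too, as $\beta_2=16$ shows.

However, a set $T$ matters in Lemma \ref{l:expand} only if it lies in all of $X_1,\ldots,X_{j-1}$, and this has probability $p(T)^{j-1}$. When $j$ is large, the sets for which $p(T)$ is too small therefore carry very little weight.

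\subsection{The key inequality}

\begin{lem}\label{l:key}
For $j\ge2$ and $0\le s\le1$,
\[
\Phi_{j-1}(s/2)^j\le\Phi_j(s)^{j-1}\,(1+s2^{-j})^k .
\]
\end{lem}

\begin{proof}
Take the weights $w(T)$ from Lemma \ref{l:expand}. Since $j\ge2$, we have $w(T)=0$ whenever $p(T)=0$, so we may restrict all sums to the sets with $p(T)>0$. By H\"older's inequality,
\begin{align*}
\Phi_{j-1}(s/2)
&=\sum_T\big(w(T)p(T)\big)^{\frac{j-1}{j}}\left(\frac{w(T)\,2^{-j|T|}}{p(T)^{j-1}}\right)^{\frac1j}\\
&\le\Bigg(\sum_Tw(T)p(T)\Bigg)^{\frac{j-1}{j}}\Bigg(\sum_T\frac{w(T)\,2^{-j|T|}}{p(T)^{j-1}}\Bigg)^{\frac1j}.
\end{align*}
The first sum in the last line is $\Phi_j(s)$. Because $w(T)\le s^{|T|}p(T)^{j-1}$, the second is at most
\[
\sum_{T\subseteq[k]}(s2^{-j})^{|T|}=(1+s2^{-j})^k.\qedhere
\]
\end{proof}

We apply Lemma \ref{l:key} to the last few columns and Lemma \ref{l:jensen} to the rest.

\begin{thm}\label{t:main}
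For all $d\ge2$ and $k\ge1$, and every distribution $\mu$ on $\{0,1\}^k$,
\[
m(\mu,d)\ge e^{-(1+\eps_d)k/2^d}.
\]
\end{thm}

\begin{proof}
For $1\le j\le d$, put
\[
\phi_j=e^{-b}\,\Phi_j(2^{j-d}).
\]
Let $2\le j\le d$ and apply Lemma \ref{l:key} with $s=2^{j-d}$. Since $(1+2^{-d})^k\le e^b$, we obtain
\[
\Phi_{j-1}(2^{j-1-d})^j\le\Phi_j(2^{j-d})^{j-1}e^b .
\]
Multiplying by $e^{-jb}$ turns this into $\phi_{j-1}^{\,j}\le\phi_j^{\,j-1}$. In other words, $\phi_j^{1/j}$ is nondecreasing in $j$.

Let $r=\lceil\log_2d\rceil$, so that $1\le r<d$. Lemma \ref{l:jensen}, with $j=d-r$ and $s=2^{-r}$, gives
\[
\Phi_{d-r}(2^{-r})\ge e^{-(1+2^{-r})b},
\qquad\text{that is,}\qquad
\phi_{d-r}\ge e^{-(2+2^{-r})b}.
\]
Therefore
\[
m(\mu,d)=e^b\phi_d\ge e^b\phi_{d-r}^{\,d/(d-r)}
\ge\exp\left(b-\frac{(2+2^{-r})d}{d-r}\,b\right)
=\exp\left(-\Big(1+\frac{2r+d2^{-r}}{d-r}\Big)b\right).
\]
As $d2^{-r}\le1$, the last fraction is at most $\eps_d$.
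\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
The lower bound on $1-c(k,d)$ follows from Lemma \ref{l:lag}, \eqref{e:sandwich}, and Theorem \ref{t:main}. For the upper bound, take $\mu$ uniform, so that $m(\mu,d)=(1-2^{-d})^k\le e^{-b}$, and use \eqref{e:sandwich} again. Letting $k\to\infty$ gives $e\le\beta_d\le e^{1+\eps_d}$. Finally, $2^d=e^{o(b)}$ when $b/d\to\infty$.
\end{proof}

\subsection{Finite ground sets}
To pass to a fixed family, we sample its columns. Sampling with replacement is a poor approximation unless $n$ is much larger than $d^2$, so we first fix all but a few of the columns.

\begin{prop}\label{p:finite}
Let $2\le h\le d\le n$. Every family of at most $k$ subsets of $[n]$ misses a proportion at least
\[
e^{-(1+\eps_h)k/2^d}-\frac{\binom h2}{n-d+h}
\]
of the pairs $(A,A')$ with $|A|=d$ and $A'\subseteq A$.
\end{prop}

\begin{proof}
The proportion in question is the probability that a uniformly random pattern is missing from a uniformly random sequence of $d$ distinct columns of the matrix of the family. Reveal the first $d-h$ columns and the first $d-h$ bits of the pattern. Let $K$ be the number of rows that agree with the pattern so far. Then $\E K\le k2^{h-d}$.

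Restrict the matrix to these $K$ rows and to the $n-d+h$ unused columns, and let $\mu$ be the distribution of a uniformly chosen column of the restricted matrix. If the remaining $h$ columns were drawn with replacement, the rest of the pattern would be missing with probability at least $e^{-(1+\eps_h)K/2^h}$. This is Theorem \ref{t:main} when $K\ge1$, and it is trivial when $K=0$.

Drawing with replacement repeats a column with probability at most $\binom h2/(n-d+h)$, and conditioned on no repetition it is the same as drawing without replacement. Hence, given what has been revealed, the pattern is missing with probability at least
\[
e^{-(1+\eps_h)K/2^h}-\frac{\binom h2}{n-d+h}.
\]
Averaging and applying Jensen's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:traces}]
Apply Proposition \ref{p:finite} with $h=\min\{d,\lceil\ln(n-d)\rceil\}$. Since $h\to\infty$, we have $\eps_h=o(1)$. The first term is then $e^{-(1+o(1))b}$, and by the assumption on $k$ it is at least $(n-d)^{-1+\delta-o(1)}$. The second term is at most $(n-d)^{-1+o(1)}$, which is negligible in comparison.
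\end{proof}

\section{Concluding Remarks}\label{sec:final}

\subsection{Application to covering arrays}
A family that shatters every $d$-set misses no pair $(A,A')$. By Theorem \ref{t:traces}, for every fixed $\delta>0$ it must eventually have more than $(1-\delta)2^d\ln(n-d)$ members. This proves Theorem \ref{t:cover}. Proposition \ref{p:finite} with $h=d$ also gives the explicit bound
\[
\CAN(d,n)\ge\frac{2^d}{1+\eps_d}\,\ln\frac{n}{\binom d2}.
\]
For comparison, the constant $\frac14$ in the classical bound $\frac14\cdot2^d\log_2n$ can be raised by finer arguments for small strength. The bound $\CAN(3,n)\ge(3.21-o(1))\log_2n$ (see \cite{Sl}) already gives $0.40$. We know of no earlier argument that reaches $\ln2$.

In the other direction, $\CAN(d,n)\le(d-1+o(1))2^d\ln n$ for fixed $d$ \cite{GSS}, so a factor of about $d$ remains open. Theorem \ref{t:rate} does rule out one approach to it. In \cite[Section 6.3]{ASZ}, covering arrays with $(d-1+o(1))2^d\ln n/\ln\beta_d$ rows are obtained by sampling independent columns and deleting one column from each unshattered $d$-set. Since $\beta_d\to e$, no choice of column distribution improves this bound by a constant factor for large $d$.

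Theorem \ref{t:cover} also applies to the vertex Tur\'an problem in the hypercube (see \cite{EIL}). A subset of $\{0,1\}^n$ meets every $j$-dimensional subcube exactly when, as a family of sets, it shatters every $(n-j)$-set. So, as $j$ and $n-j$ tend to infinity, such a subset has density at least $(1-o(1))2^{-j}\ln j$. This improves the lower bound $2^{-j-2}\log_2(j+2)$ of Alon, Krech, and Szab\'o \cite{AKS} by a factor of $4\ln2\approx2.77$.

\subsection{Larger alphabets}
The binary alphabet enters through \eqref{e:p}: containing $T$ and avoiding $T$ are equally likely. This is essential, because the analogue of Theorem \ref{t:main} is false over every alphabet of prime power size $v\ge3$.

To see this, follow \cite{DM} in indexing the rows by $\F_v^d$, and let the columns be uniformly random affine functionals. If the linear part of $d$ columns has a kernel of dimension $i$, then the proportion of missing patterns is $1-v^{-i}\le(v^i-1)/v$. The expected number of nonzero kernel vectors is less than $1$. So each pattern is missing with probability less than $1/v$. Stacking $b$ independent copies gives $bv^d$ rows, from which each pattern is missing with probability less than $v^{-b}$. For $v\ge3$ this is exponentially smaller than $e^{-b}$.

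\subsection{Open problems}
We conjecture that $1-\gamma_\infty(b)\ge e^{-b/2}$ for all $b\ge1$. This would give $\beta_\infty=\sqrt e$, and would show that $\beta_\infty\ne\lim_{d\to\infty}\beta_d$, a possibility raised in \cite{ASZ}. Theorem \ref{t:main} supplies the analogue of Lemma \ref{l:linmiss} for general families. What we lack is a substitute for the random projection $\pi_y$ in Proposition \ref{p:linfail}.

The step function conjectured in \cite[Section 5.1]{ASZ} for $\gamma_\infty$ on $[1,2)$ is not settled by our methods. Its stronger form for fixed $d>2$, however, fails at $(k,d)=(12,3)$, where it predicts $c(12,3)=224/375$. The eleven nonconstant columns of a normalized Hadamard matrix of order $12$ form a covering array of strength $3$ (see \cite{Sl}). The uniform distribution on them gives $c(12,3)\ge90/121>224/375$.

Finally, we now know that $\beta_d-e$ is $O(\frac{\log d}{d})$, while the balanced random families of \cite{ASZ} show that it is $\Omega(d2^{-d})$. It would be interesting to know whether those families are exactly optimal for large $d$.

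\end{document}
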